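# Rigidity of the Bifurcation Structure in Exponential Parameter Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rempe and Schleicher described the bifurcations of the maps $z\mapsto\exp(z)+\kappa$ in terms of periods, multipliers and external addresses. We show that this description is determined by topology alone. Every proper embedding of a wake into the parameter plane that respects the bifurcation locus agrees, on that locus, with a map $\kappa\mapsto\kappa+2\pi ik$ or $\kappa\mapsto\bar\kappa+2\pi ik$. In particular, the homeomorphisms between limbs of the Mandelbrot set have no counterpart for exponential wakes.

## 1. Introduction

The Mandelbrot set has many more symmetries than its picture suggests. Branner and Fagella [BF1, BF2] showed that limbs of the main cardioid with equal denominators are homeomorphic, and that their homeomorphisms extend to neighborhoods in the plane. Dudko and Schleicher [DS] constructed homeomorphisms between such limbs for every hyperbolic component. So the shape of a limb does not determine its combinatorics.

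This article concerns the family $E_\kappa(z)=\exp(z)+\kappa$, whose combinatorics closely resembles that of the Mandelbrot set. The Bifurcation Structure Theorem of Rempe and Schleicher [RS, Theorem 6.8] describes the address $\operatorname{addr}(W,h)$ of the child of a hyperbolic component $W$ at height $h\in\mathbb Q\setminus\mathbb Z$. It also shows that a short list of properties singles out this function, together with the preferred parametrization $\Psi_W$ of $W$. Their sequel [RS2] proves that all of these bifurcations take place.

That uniqueness statement takes the periods, the multiplier map and the external addresses as given. We show that periods, heights and addresses can all be recovered from the topology of the bifurcation locus $\mathcal B\subset\mathbb C$, and that a single wake suffices. By a *symmetry* we mean a map $\kappa\mapsto\kappa+2\pi ik$ or $\kappa\mapsto\bar\kappa+2\pi ik$ with $k\in\mathbb Z$.

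**1.1. Theorem (Rigidity of the Bifurcation Structure).**
*Let $D\subset\mathbb C$ be the closed wake of a hyperbolic component (so $D=\mathbb C$ for period one). Let $\Phi:D\to\mathbb C$ be continuous, injective and proper, with $\Phi^{-1}(\mathcal B)=\mathcal B\cap D$. Then $\Phi$ agrees with a symmetry on $\mathcal B\cap\operatorname{int}D$.*

*In particular, there are $\varepsilon\in\{\pm1\}$ and $k\in\mathbb Z$ with the following property. If $V\subset D$ is a hyperbolic component of period $n\ge2$, then $V'=\Phi(V)$ is a hyperbolic component of period $n$, and for all $h\in\mathbb Q\setminus\mathbb Z$,*
$$\Phi(\Psi_V(2\pi ih))=\Psi_{V'}(2\pi i\varepsilon h),\qquad \operatorname{addr}(V',\varepsilon h)=\varepsilon\operatorname{addr}(V,h)+k .$$

Operations on addresses act on all finite entries. No regularity is required of $\Phi$, and no relation to the dynamics. Since $\Phi$ can be modified freely inside a stable component, nothing more can be said off $\mathcal B$.

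**1.2. Corollary (Classification of Wakes).**
*Two closed wakes admit a homeomorphism that respects $\mathcal B$ if and only if a symmetry takes one to the other. In particular, no two subwakes of a component of period at least three admit such a homeomorphism.*

This applies even to subwakes whose roots share an internal address, an ambiguity noted in [RS, Section 7].

The core of the proof is combinatorial. Put $F(t)=\exp(t)-1$. For $x\ge1$, let $\mathcal E_x$ be the set of infinite addresses $r$ with $|r_j|\le F^j(x)$ for all $j\geq1$. Let $\mathcal W(W)$ denote the wake of $W$ as an interval of addresses.

An *isomorphism* between the wakes of two components of period at least two is an increasing bijection $\varphi$ with two properties. It maps the intermediate addresses onto the intermediate addresses, and it maps the wake of each $\operatorname{Hyp}(s)$ onto that of $\operatorname{Hyp}(\varphi(s))$. It need not respect periods or heights. We say that $\varphi$ *preserves growth* if for every $x$ there is $y$ such that $\varphi$ and $\varphi^{-1}$ both send addresses in $\mathcal E_x$ into $\mathcal E_y$.

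**1.3. Theorem (Uniqueness of the Combinatorial Structure).**
*An isomorphism of wakes that preserves growth has the form $r\mapsto r+k$ with $k\in\mathbb Z$.*

The growth condition cannot be dropped: the Branner–Fagella construction does work on the level of addresses (Proposition A.1).

There are two main steps. First, the arrangement of branch points in a subwake reveals, for a large class of components, whether that subwake has denominator two. Each sector contains exactly one such subwake, so sectors can be counted topologically. Second, a component of period $n$ has about $F^n(x)$ sectors that meet $\mathcal E_x$. The height of this tower gives the period up to a bounded error, which we then remove.

Growth rates have been used as topological invariants in the dynamical plane by Douady and Goldberg [DG] and by Rempe [R2]. The remark that tuning does not respect exponential boundedness appears in [RS, Appendix A]. Our arguments with occupied sectors are standard in the theory of Hubbard trees. We use neither density of hyperbolicity nor triviality of fibers.

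It is natural to ask whether Theorem 1.1 holds for homeomorphisms between arbitrarily small open sets, or for homeomorphisms defined on $\mathcal B$ alone. We do not prove either statement.

**Structure of this article.** Section 2 recalls the combinatorics of wakes. Sections 3 and 4 show how to recognize subwakes of denominator two. Theorem 1.3 is proved in Section 5, and Theorem 1.1 in Section 6. Appendix A shows that the growth condition is needed.

**Some remarks on notation.** We follow the terminology of [RS]. Proofs end with ■, and results quoted from the literature end with □.

## 2. Combinatorics of Wakes

The space $\mathcal S$ of infinite and intermediate addresses is order-isomorphic to $\mathbb R$, and $\overline{\mathcal S}=\mathcal S\cup\{\infty\}$ is a circle. The shift is $\sigma$. Each intermediate address $s=s_1\dots s_{n-1}\infty$ labels one hyperbolic component $\operatorname{Hyp}(s)$, of period $n$.

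### Itineraries

Let $r\in\mathcal S$, and let $t$ be an infinite address with $\sigma^j(t)\ne r$. The $j$-th entry of the *$r$-itinerary* $\operatorname{itin}_r(t)$ is
$$t_j\ \text{ if }\sigma^j(t)>r,\qquad t_j-1\ \text{ if }\sigma^j(t)<r.\tag{2.1}$$
So this entry changes only when $r$ passes $\sigma^j(t)$. Moreover, $t$ is determined by $\sigma^j(t)$ and the first $j$ entries of its itinerary. The kneading sequence is $\mathbb K(r)=\operatorname{itin}_r(r)$.

For a map in $\operatorname{Hyp}(s)$, periodic or preperiodic rays land together if and only if their $s$-itineraries agree. This is [RS, Theorem 3.6] for periodic rays, and it extends to preperiodic rays by pulling back.

### Wakes and subwakes

We write $V\prec V^*$ if $\mathcal W(V^*)\subsetneq\mathcal W(V)$. The following facts are taken from [RS, Sections 3, 6 and 7].

**2.1. Proposition (Structure of a Wake).**
*Let $V=\operatorname{Hyp}(s)$ have period $n\ge2$, kneading sequence $u_1\dots u_{n-1}*$ and wake $\mathcal W(V)=(s^-,s^+)$.*

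*(a) Wakes are nested or disjoint. The addresses $\sigma^j(s)$ and $\sigma^j(s^\pm)$, $j\geq1$, avoid $\mathcal W(V)$. For $r\in\mathcal W(V)$, both $s^-$ and $s^+$ have the $r$-itinerary $\overline{u_1\dots u_n}$, where $u_n\in\{u_1,\dots,u_{n-1}\}$ does not depend on $r$.*

*(b) The child at height $h=p/q$ has period $qn$; its wake is the subwake at height $h$. The subwakes move monotonically from $s^-$ to $s$ as $h$ runs from $0$ to $+\infty$, and from $s$ to $s^+$ as $h$ runs from $-\infty$ to $0$. Every smaller wake lies in a subwake. An address of $\mathcal W(V)$ that lies in no subwake equals $s$, is periodic, or has a periodic kneading sequence.*

*(c) For $j<n$, the $j$-th entry of the address of a child is $u_j$ or $u_j+1$. All finite entries of this address stay bounded when $h$ does.*

*(d) The sector boundaries of $V$ are $s^\pm$ and the limits of the subwakes at the heights $h\in\mathbb Z\setminus\{0\}$. They have exact period $n$, and the one at height $h$ has the $s$-itinerary $\overline{u_1\dots u_{n-1}(u_n+h)}$. Conversely, an address $r$ with an $s$-itinerary of this form and with $\operatorname{itin}_r(s)=\mathbb K(s)$ is a sector boundary. Every periodic address is a sector boundary of some component.*

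*(e) If at least two periodic rays land at a periodic point of an exponential map, then one pair of rays landing on its orbit separates the singular value from all the others. The addresses of this characteristic pair bound a wake. If at least three rays land at the point, then all rays landing on the orbit form a single cycle.* □

The last assertion of (b) also holds for the period one component, whose wake is $\overline{\mathcal S}$.

For a map in $V$, the rays at $s^\pm$ land at the *dynamic root*, which lies on the boundary of the Fatou component $U_1$ containing the singular value. Let $B(V)$ be the set of addresses of all rays landing there. The orbit of $B(V)$ avoids $\mathcal W(V)$.

We call $V$ *branching* if $|B(V)|\ge3$. A child at height $p/q$ has $|B(V)|\geq q$ by [RS, Proposition 6.2]. So it is branching unless its height is a half-integer.

## 3. Branch Points

### Preperiodic classes

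**3.1. Proposition (Postsingularly Finite Maps [LSV], [SZ, Proposition 4.4]).**
*Let $r$ be strictly preperiodic. There is an exponential map $f_r$ whose ray $g_r$ lands at the singular value. The addresses of all rays landing there form the set*
$$[r]=\{t:\operatorname{itin}_r(t)=\mathbb K(r)\}.$$
*This set is finite and consists of strictly preperiodic addresses, and $[t]=[r]$ for $t\in[r]$. All periodic rays of $f_r$ land, and two of them land together if and only if their $r$-itineraries agree.* □

We call $[r]$ a *class*, and a *branch point* if it has at least three elements. The *hull* of a finite set of addresses is the smallest closed interval containing it. Its *gaps* are the components of the hull minus the set.

We shall use the following fact repeatedly:
$$\text{if } r\in\mathcal W(V),\text{ then the rays of }f_r\text{ landing with }g_{s^-}\text{ are exactly those in }B(V).\tag{3.1}$$
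Indeed, the addresses in $B(V)$ have a common $r$-itinerary by (2.1). If three or more rays of $f_r$ land at this point, they all lie in the cycle of $s^-$. On that cycle, $r$-itineraries and $s$-itineraries coincide.

Call an address *buried* if it is not an endpoint of a wake and there is no smallest wake containing it. Such an address has an infinite internal address. A strictly preperiodic $r$ is buried by Proposition 2.1(b): if $\mathbb K(r)$ were periodic, $[r]$ would contain a periodic address.

The next result is established in the proof of [RS, Theorem A.3], from the Branch Theorem for Multibrot sets [S].

**3.2. Theorem (Branch Theorem).**
*If three distinct buried addresses lie in exactly the same wakes, then they are strictly preperiodic and belong to one class.* □

**3.3. Corollary (Branch Points Are Intrinsic).**
*The branch points are the maximal sets of at least three buried addresses that lie in the same wakes. Hence isomorphisms map branch points to branch points.*

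*If two distinct classes have intersecting hulls, then one lies in a gap of the other.*

*Proof.* If $r\in\mathcal W(V)$, then the rays of $f_r$ at $s^\pm$ enclose the singular value, and hence all of $[r]$. So the elements of a class lie in the same wakes, and the first claim follows from Theorem 3.2.

Two distinct classes with intersecting hulls have at least three elements between them. So some wake contains one class and misses the other. ■

A *star* is a periodic or preperiodic point together with the rays landing there. Its complementary components are its *sectors*. The sector that does not correspond to a gap is the *outer* one. A sector is *occupied* if it contains a point of the singular orbit.

**3.4. Lemma (Occupied Sectors).**
*Let $r$ be strictly preperiodic.*

*(a) At a periodic point of $f_r$ with at least three rays, all sectors are occupied. Only finitely many branching components have $r$ in their wake.*

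*(b) For $j\ge1$, the set $\sigma^j([r])$ avoids the hull of $[r]$.*

*Proof.* Write $f=f_r$ and let $\kappa$ be the singular value. Since $\kappa$ is omitted, $f$ maps the star at $x$ homeomorphically onto the star at $f(x)$, and matches their sectors. If a sector at $f(x)$ is unoccupied, then its closure avoids $\kappa$. A branch of $f^{-1}$ then maps it onto the matching sector at $x$, which is therefore unoccupied too. So occupied sectors are matched with occupied sectors.

In (a), the sectors along the periodic orbit form one cycle, and one of them contains $\kappa$. So all are occupied. Three points are separated from one another by at most one star, and the singular orbit is finite. Hence there are finitely many such periodic points, and (3.1) completes the proof of (a).

For (b), we may assume $|[r]|\geq2$. The number of occupied sectors at $f^j(\kappa)$ does not decrease with $j$. Among the finitely many stars at these points, one has all the others in a single sector. So only one sector at $\kappa$ is occupied. It is the outer one, because the characteristic pair of the cycle on which $\kappa$ falls encloses $\kappa$. ■

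### Tips

**3.5. Definition and Lemma (Tips).**
*Let $V$ have period $n\ge2$. There is a family of classes in $\mathcal W(V)$, called the tips of $V$, with the following properties.*

*(a) The tips have disjoint hulls, and each has $|B(V)|$ elements.*

*(b) If the orbit of a class $c\subset\mathcal W(V)$ eventually avoids $\mathcal W(V)$, then $c$ lies in the hull of a tip.*

*Proof.* Take a map $f$ in $V=\operatorname{Hyp}(s)$, with Fatou components $U_1\mapsto\dots\mapsto U_n=U_0$ and dynamic root $\beta$. Let $P_0\supset U_1$ be the region between the characteristic rays. Let $P_j$ be the component of $f^{-jn}(P_0)$ that contains $U_1$.

No iterated preimage of $P_0$ meets the characteristic rays, and $U_2,\dots,U_n$ lie outside $P_0$. Hence $P_j\subset P_0$, while $f(P_{j+1}),\dots,f^{n-1}(P_{j+1})$ are disjoint from $P_0$. It follows that $f^{n-1}$ maps $P_{j+1}$ conformally onto $f^{-1}(P_j)$. By induction, $\partial P_j$ consists of pairs of rays that land on $\partial U_1$, at iterated $f^n$-preimages of $\beta$.

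For each such preimage $x\in\partial U_1\setminus\{\beta\}$, let $B_x$ be the set of addresses of the rays landing at $x$. These sets are the tips. Their hulls are disjoint, since $U_1$ lies in the outer sector at each $x$.

To see that $B_x$ is a class, let $r\in B_x$ and $j\ge1$. The connected set $U_1\cup\{x\}\cup g_r$ misses the star at $f^j(x)$. So either all or none of the addresses in $\sigma^j(B_x)$ lie between $s$ and $r$. By (2.1), the addresses in $B_x$ have a common $r$-itinerary, that is, $B_x\subset[r]$. By (3.1), an iterate of $\sigma$ maps $[r]$ injectively into $B(V)$. Since $|B_x|=|B(V)|$, we get $B_x=[r]$.

In (b), a ray with address in $c$ lies in $P_0$ but not in $P_j$ for large $j$. So its address lies in the hull of some $B_x$. By Corollary 3.3, all of $c$ does. ■

### Tame wakes

A branch point in a wake is *outermost* if its hull is maximal among those of the branch points in that wake. We call the wake *tame* if each of its branch points lies in the hull of an outermost one, and *wild* otherwise. Isomorphisms respect this distinction.

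Let $c=[r]$ be a branch point. The singular value of $f_r$ falls on a cycle with at least three rays at each point. The characteristic pair of this cycle bounds the wake of a component $V_c$. This component is branching, its wake contains $c$, and the orbit of $c$ eventually avoids that wake.

**3.6. Proposition (Branching Wakes Are Tame).**
*The wake of a branching component is tame. In particular, a wild subwake has half-integer height.*

*Proof.* Let $V$ be branching and let $b\subset\mathcal W(V)$ be a branch point. Consider any branch point $c\subset\mathcal W(V)$ whose hull contains $b$. Let $V^*$ be whichever of $V$ and $V_c$ has the smaller wake. By Lemma 3.5, $c$ lies in the hull of a tip of $V^*$, and this tip is a branch point in $\mathcal W(V)$.

By Lemma 3.4(a), only finitely many components $V^*$ can occur as $c$ varies. Each has at most one tip whose hull contains $b$. Among these finitely many tips, the one with the largest hull is outermost. ■

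## 4. Far Sectors and Exposed Components

### Far sectors

Let $V=\operatorname{Hyp}(s)$ be as in Proposition 2.1. Let $N=N(V)$ be the least integer greater than $1+\max_{j<n}|s_j|$, and put
$$w=s_1\dots s_{n-2}\,(s_{n-1}-\tfrac12).$$
By (2.1) and Proposition 2.1(a), we have $|s_j^\pm-s_j|\le1$ for $j<n$. Moreover, $u_n$ and all entries of $s^\pm$ have modulus less than $N$.

**4.1. Lemma (Far Sectors).**
*(a) If $t$ has first entry at least $N$, then $wt\in\mathcal W(V)$, and $\sigma^i(wt)\notin[s^-,s^+]$ for $0<i<n$. For all $r\in\mathcal W(V)$,*
$$\operatorname{itin}_r(wt)=u_1\dots u_{n-1}\operatorname{itin}_r(t).$$

*(b) For $m\ge N$, the address $\overline{wm}$ is the sector boundary at height $m-u_n-1$.*

*(c) For $m\geq N$, the addresses $wms^+$ and $w(m+1)s^-$ belong to a common tip of $V$.*

*Proof.* The addresses $wt$ in (a) form an interval $H$. For $0\le i<n$, the interval $\sigma^i(H)$ has upper endpoint $\sigma^i(s)$. It contains neither $s^-$ nor $s^+$, since these have no entry as large as $N$. So $H\subset\mathcal W(V)$, and the other intervals avoid $[s^-,s^+]$. The first $n-1$ entries of the $r$-itinerary are therefore constant on $H$, and equal to those of $s$. This proves (a).

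By (a), $\overline{wm}$ has the $s$-itinerary $\overline{u_1\dots u_{n-1}(m-1)}$. So (b) follows from Proposition 2.1(d).

For (c), we use the notation from the proof of Lemma 3.5. The rays at $ms^+$ and $(m+1)s^-$ form a component of $\partial f^{-1}(P_0)$. Pull them back by $f^{n-1}$ to $\partial P_1$. For $0\le i\le n-2$, the domain $f^i(P_1)$ contains $U_{i+1}$ and misses $U_0$, which contains the curves defining itineraries. So the $s$-itineraries of the two pullbacks begin with $u_1\dots u_{n-1}$. By (a), their addresses are those in (c). ■

Fix $m\ge N$ and put $J_m=(wms^+,\,w(m+1)s^-)$. This interval lies between the sector boundaries $\overline{wm}$ and $\overline{w(m+1)}$. The map $\sigma^n$ takes it bijectively onto $\overline{\mathcal S}\setminus[s^-,s^+]$. The inverse $\iota$ is given by
$$\iota(t)=wmt\quad(t>s^+),\qquad \iota(t)=w(m+1)t\quad(t<s^-),\qquad \iota(\infty)=w(m+\tfrac12)\infty .$$
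For $r\in\mathcal W(V)$, Lemma 4.1(a) gives
$$\operatorname{itin}_r(\iota(t))=u_1\dots u_{n-1}\,m\,\operatorname{itin}_r(t).\tag{4.1}$$

### Exposed components

**4.2. Definition (Exposed Component).**
*A component $V$ is exposed if there are branch points $b_j$, each having $[s^-,s^+]$ in one of its gaps, whose hulls shrink to $[s^-,s^+]$.*

Isomorphisms respect this property for all components properly inside their domain.

**4.3. Proposition (Wild Subwakes).**
*If $V$ is exposed and $m\ge N$, then $wms^+$ lies in a wild subwake of $V$.*

*Proof.* Let $b_j$ be as in Definition 4.2. By Lemma 3.4(b), the addresses in $b_j$ have a common $r$-itinerary for every $r\in\mathcal W(V)$. In particular, their rays land together for maps in $V$. A third ray at the dynamic root would cross these stars for large $j$. So $|B(V)|=2$, and $\overline{J_m}$ is the hull of a tip with two elements.

By (4.1), each $\iota(b_j)$ is contained in a branch point $b_j'$. The hulls of the $b_j'$ all contain $\iota(\infty)$, and together they cover $J_m$. So all $b_j'$ lie in one subwake $I$. This subwake contains $\overline{J_m}$, because the endpoints of $J_m$ are not periodic.

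Suppose that $I$ is tame. Then there is a branch point $c\subset I$ whose hull contains all $b_j'$, and hence $\overline{J_m}$. The wakes of $V$ and $V_c$ are nested, so there are two cases.

*Case 1: $\mathcal W(V_c)\supset\mathcal W(V)$.* By Lemma 3.5, $c$ lies in the hull of a tip of $V$. This hull must be $\overline{J_m}$. So $c$ has the same hull as a class with two elements, which is impossible.

*Case 2: $V\prec V_c$.* Put $r=wms^+$, and let $P$ be the region between the rays of $f_r$ at $s^-$ and $s^+$. We have $\sigma^j(r)\notin\mathcal W(V)$ for all $j\ge1$. So the singular value is the only point of the singular orbit in $P$.

Since $r\in\mathcal W(V_c)$, the rays in $B(V_c)$ form a star of $f_r$, and this star lies in $P$. It therefore has at most two occupied sectors. This contradicts Lemma 3.4(a). ■

**4.4. Proposition (Existence of Exposed Components).**
*Suppose that $V_0\prec V$ for some branching component $V_0$, and let $m\ge N$. Then the component*
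$$Z_m=\operatorname{Hyp}\bigl(w(m+\tfrac12)\infty\bigr),$$
*of period $n+1$, is exposed. Its characteristic addresses are $z^-=\overline{wm(u_1+1)}$ and $z^+=\overline{w(m+1)u_1}$.*

*Proof.* Put $z=\iota(\infty)$ and $A=B(V_0)$. The set $A$ avoids $[s^-,s^+]$ and has elements on both sides of it. For $r\in\mathcal W(V)$, its elements have a common $r$-itinerary, independent of $r$. This itinerary begins with $u_1$, because $s$ lies in the hull of $A$. Thus
$$u_1r<\min A<s^-\quad\text{and}\quad s^+<\max A<(u_1+1)r\qquad\text{for all }r\in\mathcal W(V).\tag{4.2}$$

For $t\in\mathcal W(V)\setminus\{z\}$, define
$$\theta(t)=\begin{cases}\iota(u_1t)=w(m+1)u_1t&\text{if }t>z,\\ \iota((u_1+1)t)=wm(u_1+1)t&\text{if }t<z.\end{cases}$$
The map $\theta$ preserves each side of $z$ and is increasing there.

Put $b_0=\iota(A)$ and $b_{j+1}=\theta(b_j)$. By (4.2), the image of $\theta$ lies in the gap of $b_0$ that contains $z$. Inductively, $b_{j+1}$ lies in the gap of $b_j$ that contains $z$. The hulls shrink to $[z^-,z^+]$, whose endpoints are the fixed points of $\theta$.

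If $r\in\mathcal W(V)$, and $t$ lies on the same side of $r$ as of $z$, then (2.1) and (4.1) give
$$\operatorname{itin}_r(\theta(t))=u_1\dots u_{n-1}\,m\,u_1\operatorname{itin}_r(t).\tag{4.3}$$
For $r\in b_j$, this applies to all $t\in b_i$ with $i<j$. So the addresses in $b_j$ have a common $r$-itinerary. They are strictly preperiodic, and an iterate of $\sigma$ maps them bijectively onto $A$. By (3.1), $b_j$ is a branch point.

Finally, (4.3) with $r=z$ shows that $z^-$ and $z^+$ have the same $z$-itinerary $\overline{u_1\dots u_{n-1}mu_1}$. Also
$$\operatorname{itin}_{z^\pm}(z)=\mathbb K(z)=u_1\dots u_{n-1}m* .$$
By Proposition 2.1(d), both are sector boundaries of $Z_m$. Since they share an itinerary, they are its characteristic addresses. ■

## 5. Isomorphisms of Wakes

Throughout this section, $\varphi$ is an isomorphism that preserves growth. We write $V'$ for the component corresponding to $V$, and $n$, $n'$ for their periods. We write $V\in\mathcal E_x$ if $s^-\in\mathcal E_x$. Constants $C$ and $y$ depend only on $\varphi$ and $x$.

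For $V\in\mathcal E_x$, put $M=\lfloor F^n(x+5)\rfloor$. Since $N\le F^{n-1}(x)+3$, we have
$$M-N\ge F^n(x).\tag{5.1}$$
For $N\le m\le M$, the addresses $wms^+$ and $\overline{wm(u_1+1)}$ belong to $\mathcal E_{x+5}$.

### Periods up to a bounded error

**5.1. Lemma (Periods of Exposed Components).**
*If $V\in\mathcal E_x$ is exposed and lies properly inside the domain of $\varphi$, then $|n-n'|\le C$.*

*Proof.* Choose $y$ with $\varphi(\mathcal E_{x+5})\subset\mathcal E_y$. Then $V'\in\mathcal E_y$.

By Proposition 4.3, the addresses $wms^+$, $N\le m\le M$, lie in distinct wild subwakes of positive height. The same is true of their images. By Proposition 3.6, the image subwakes have half-integer heights. So the last of them has height greater than $M-N$. It also meets $\mathcal E_y$.

Now apply Lemma 4.1(b) to $V'$. For $m\ge N(V')$, all addresses in a subwake of height greater than $m+N(V')$ have $n'$-th entry at least $m$. Hence a subwake that meets $\mathcal E_y$ has height at most
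$$F^{n'}(y)+2N(V')+1\le F^{n'}(y+5).$$
With (5.1), this gives $F^n(x)\le F^{n'}(y+5)$, so $n\le n'+C$.

The component $V'$ is also exposed. The same argument for $\varphi^{-1}$ gives the reverse inequality. ■

Every open interval of addresses contains a wake, and every wake contains that of a branching component. So in any open interval of the domain we can choose a branching component $V_0$ such that $\varphi(\mathcal W(V_0))$ lies in the wake of a branching component. We fix such a $V_0$. Proposition 4.4 then applies to both $V$ and $V'$ whenever $V_0\prec V$.

**5.2. Lemma (Periods of Arbitrary Components).**
*If $V_0\prec V$ and $V\in\mathcal E_x$, then $|n-n'|\le C$.*

*Proof.* By symmetry, it suffices to bound $n'-n$ from above. Only finitely many components of a given period belong to $\mathcal E_x$, so we may assume that $n$ is large.

The components $Z_m$, $N\le m\le M$, are exposed, belong to $\mathcal E_{x+5}$ and lie in distinct subwakes of $V$. By Lemma 5.1, their images have periods at most $\ell=n+C_1$, where $C_1$ depends only on $\varphi$ and $x$. They lie in distinct subwakes of $V'$.

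Between any two consecutive images, choose the address of a child of $V'$. This gives $M-N$ addresses. Any two of them enclose an intermediate address of length at most $\ell$, so they differ within their first $\ell-1$ entries.

If $n'>\ell$, then Proposition 2.1(c) allows only $2^{\ell-1}$ possibilities for these entries. For large $n$, this contradicts (5.1). Hence $n'\le\ell$. ■

### Exact periods

**5.3. Proposition (Periods and Heights Are Preserved).**
*If $V_0\prec V$, then $n'=n$, and $\varphi$ maps each subwake of $V$ to the subwake of $V'$ at the same height.*

*Proof.* The map $\varphi$ induces an increasing bijection $h\mapsto h'$ of the positive non-integer rationals.

Fix $h$. By Proposition 2.1(c), the children of $V$ with heights in $(0,h)$ all belong to one set $\mathcal E_x$. By Lemma 5.2, their periods change by a bounded amount. By the equidistribution of Farey fractions, the number of these children with period at most $T$ is asymptotic to
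$$\frac{3h}{\pi^2}\Bigl(\frac Tn\Bigr)^2\qquad(T\to\infty).$$
Counting their images in the same way gives $h'=(n'/n)^2h$.

So multiplication by $(n'/n)^2$ permutes the positive non-integer rationals, and hence also the positive integers. Therefore $n'=n$ and $h'=h$. Negative heights are treated in the same way. ■

*Proof of Theorem 1.3.* Choose $V\succ V_0$ and a finite word $v$ of integers such that all addresses beginning with $v$ lie in a compact subinterval of $\mathcal W(V)$. By Proposition 5.3, $\varphi$ preserves the lengths of the intermediate addresses in $\mathcal W(V)$. It also maps sector boundaries to sector boundaries. By Proposition 2.1(d), it therefore preserves periodic addresses and their periods.

The addresses beginning with a given word of length $\ell$ form a component of the complement of the intermediate addresses of length at most $\ell+1$. So if $a$ is a word that begins with $v$, then $\varphi$ maps the addresses beginning with $a$ onto those beginning with a word $a'$ of the same length. Since $\varphi$ is increasing, there is an integer $k_a$ such that
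$$(aj)'=a'(j+k_a)\qquad\text{for all }j\in\mathbb Z.$$

The address $\varphi(\overline a)$ begins with $a'$, and its period divides the length of $a$. So it equals $\overline{a'}$, and therefore $(aa)'=a'a'$. Comparing the first entries of the second blocks gives $k_a=v_1'-v_1=:k$, independently of $a$. Thus every entry after the initial word $v$ is increased by $k$. The identity $(vv)'=v'v'$ then shows that $v'=v+k$.

Since $V_0$ could be chosen in any interval, $\varphi$ is locally of the form $r\mapsto r+k$ on a dense open set. Near any point $r$ of the domain, only finitely many values of $k$ occur, because first entries are bounded there. By continuity, any value that occurs arbitrarily close to $r$ satisfies $\varphi(r)=r+k$. So only one value occurs near $r$. As the domain is connected, $k$ is constant. ■

## 6. Homeomorphisms of Parameter Space

We now show that a map $\Phi$ as in Theorem 1.1 induces isomorphisms that preserve growth.

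A curve to $\infty$ that contains no attracting or indifferent parameters has an address, given by its vertical position among the hyperbolic components. The parameter ray $G_r$ is such a curve, with address $r$.

**6.1. Proposition (Known Properties of Parameter Space).**

*(a) For each hyperbolic component $V$, the map $\Psi_V$ extends to a homeomorphism of the closed left half plane onto $\overline V$, with $\infty\mapsto\infty$. No other stable component contains a curve to $\infty$. The boundary points of hyperbolic components are the indifferent parameters, and they are dense in $\mathcal B$. [RS2, Sections 1 and 2]*

*(b) Two hyperbolic components have a common boundary point in $\mathbb C$ if and only if one is a child of the other. This point is then unique. [RS2, Section 8]*

*(c) Every periodic parameter ray lands at a parabolic parameter, and every parabolic parameter is the landing point of such a ray. [RS2, Theorem 8.5]*

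*(d) For every $x$ there is a disk that meets $G_r$ for all $r\in\mathcal E_x$. [FS]*

*(e) If $r$ has period $n$ and $m=\max|r_j|>F^n(6)$, then $|\kappa|>\frac15F^{-(n-1)}(2\pi m)$ on $G_r$. [R1, Proposition 7]* □

Consider a child of a component $V$ of period at least two. The internal ray of $V$ that lands at the root of the child, the root itself, and the central internal ray of the child form a *separation line*. Its *inner side* is the one carrying the addresses between those of $V$ and the child. A curve without attracting or indifferent parameters cannot cross such a line.

Applied to children with heights close to $h\in\mathbb Z\setminus\{0\}$, this shows that the periodic ray landing at $\Psi_V(2\pi ih)$ has the sector boundary at height $h$ as its address.

**6.2. Lemma (Addresses of Curves from a Disk).**
*For every $R\ge2$ there is $y$ with the following property. Let $\gamma$ be a curve to $\infty$ that meets $\Delta=\{|\kappa|\le R\}$ and contains no attracting or indifferent parameters. If its address $r$ is infinite, then $r\in\mathcal E_y$.*

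*Proof.* Let $y$ be large in terms of $R$. The lines $\operatorname{Im}\kappa\in\pi+2\pi\mathbb Z$ consist of attracting and parabolic parameters, so $|r_1|\le F(y)$.

Suppose that $n\ge2$ is minimal with $|r_n|>F^n(y)$. By complex conjugation, we may assume $r_n>0$. Put $w=r_1\dots r_{n-1}$ and
$$V=\operatorname{Hyp}(s),\qquad s=r_1\dots r_{n-2}(r_{n-1}+\tfrac12)\infty .$$
Consider the integers $m$ with $\frac12F^n(y)\le m\le F^n(y)-2$. They exceed $N(V)$, so the addresses $\overline{wm}$ are sector boundaries of $V$ at consecutive heights. By Proposition 6.1(e), the closures of their parameter rays avoid $\Delta$.

Let $a_1,\dots,a_n$ be the attracting cycle of a parameter in $V$. The sum $\sum a_j$ is a holomorphic logarithm of the multiplier, so it differs from $\Psi_V^{-1}$ by a constant. Some $a_j$ has negative real part. For $\kappa\in\Delta$, its image has modulus at most $R+1$, and hence all $|a_j|\le F^{n-1}(2R+1)$. So the internal rays that meet $\Delta$ have heights in an interval of length $nF^{n-1}(2R+1)$.

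For large $y$, independently of $n$, we can therefore choose $m$ such that the internal ray ending at the landing point of $G_{\overline{wm}}$ also avoids $\Delta$. These two rays and their landing point form a line $\Lambda$ disjoint from $\Delta$.

The disk $\Delta$ meets the period one component, so it lies on the same side of $\Lambda$ as that component. Take a child of $V$ with address between $\overline{wm}$ and $\overline{w(m+1)}$. The inner side of its separation line lies on the other side of $\Lambda$. But it contains $\gamma$, because $\overline{w(m+1)}<r<s$. This is a contradiction. ■

*Proof of Theorem 1.1.* Let $D$ be the closed wake of $W$.

*The induced map on addresses.* The set $\Phi(\operatorname{int}D)$ is open, and its boundary $\Phi(\partial D)$ lies in $\mathcal B$. So $\Phi$ maps the stable components in $D$ onto the stable components that meet $\Phi(D)$. Since $\Phi$ is proper, Proposition 6.1(a) shows that hyperbolic components correspond to hyperbolic components. Indifferent parameters in $\operatorname{int}D$ then correspond to indifferent parameters.

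By the Schoenflies theorem, $\Phi$ extends to a homeomorphism of $\mathbb C$. After composing with complex conjugation, we may assume that it preserves orientation. It then preserves the cyclic order of disjoint curves to $\infty$. So its action on hyperbolic components extends to an order-preserving homeomorphism $\varphi$ from $\mathcal W(W)$ onto an open arc of $\overline{\mathcal S}$, or onto $\overline{\mathcal S}$ if $D=\mathbb C$.

*Isomorphisms of wakes.* Consider components $W\prec V_1\prec V$ with $\infty\notin\varphi(\mathcal W(V_1))$. The wakes of such $V$ have dense union in $\mathcal W(W)$.

By Propositions 2.1(b) and 6.1(b), the endpoints of any wake are the extreme accumulation points of the addresses of the components that touch its own component. Since $\Phi$ preserves touching, $\varphi:\mathcal W(V)\to\mathcal W(V')$ is an isomorphism.

*Growth.* Choose a separation line through $V_1$ and one of its children whose inner side carries all addresses of $\mathcal W(V)$. This inner side lies in $\operatorname{int}D$, and $\Phi$ maps it onto the corresponding side of the image line. Hence $G_r\subset\operatorname{int}D$ for $r\in\mathcal W(V)$, and $G_r\subset\Phi(\operatorname{int}D)$ for $r\in\mathcal W(V')$.

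For $r\in\mathcal W(V)\cap\mathcal E_x$, the curve $\Phi(G_r)$ has address $\varphi(r)$ and contains no attracting or indifferent parameters. By Proposition 6.1(d), it meets a disk that depends only on $\Phi$ and $x$. Lemma 6.2 gives $\varphi(r)\in\mathcal E_y$. The same argument applies to $\Phi^{-1}$, so $\varphi$ preserves growth on $\mathcal W(V)$.

*Conclusion.* By Theorem 1.3, $\varphi$ is locally of the form $r\mapsto r+k$ on a dense open set. As at the end of Section 5, $k$ is locally constant near every finite address with finite image. No finite address is mapped to $\infty$, since $\varphi$ would be a fixed map $r\mapsto r+k$ on one side of it. So $k$ is constant.

After composing $\Phi$ with $\kappa\mapsto\kappa-2\pi ik$, we may assume that $\varphi$ is the identity. Then $\Phi$ maps every hyperbolic component in $D$ to itself. By Proposition 6.1(b), it fixes the root of every child of such a component. These roots are dense in $\mathcal B\cap\operatorname{int}D$ by Proposition 6.1(a), so $\Phi$ is the identity there.

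The remaining assertions hold because they hold for symmetries. ■

*Proof of Corollary 1.2.* The first claim follows from Theorem 1.1.

A symmetry that maps one subwake of $W=\operatorname{Hyp}(s)$ to another fixes $W$, since a component has at most one parent. Suppose that the period $n$ is at least three. Then $s+k=s$ forces $k=0$. The equation $-s+k=s$ is impossible, because $s_1$ is an integer and $s_{n-1}$ is not. So the symmetry is the identity. ■

## Appendix A. Further Topics

### Isomorphisms that do not preserve growth

The following is the combinatorial form of the construction of Branner and Fagella [BF1].

**A.1. Proposition (Nontrivial Isomorphisms).**
*Let $p/q$ and $p'/q$ be reduced fractions in $(0,1)$. Then the subwakes of the period one component at these heights are isomorphic.*

*Proof.* Let $V$ be the child at height $p/q$, and put $A=B(V)$. This set cuts $\overline{\mathcal S}$ into arcs $S_0,\dots,S_{q-1}$, with $\infty\in S_0$ and $S_1=\mathcal W(V)$. For $j\ne0$, the shift maps $S_j$ bijectively onto $S_{j+1}$, with indices modulo $q$.

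The set $\sigma^{-1}(A)$ is the union of the sets $A_k$ obtained by adding $k$ to the first entries of the addresses in $A$. It cuts $S_0\setminus\{\infty\}$ into the arcs $kS_1$, $k\in\mathbb Z$, and the $q-1$ gaps of each $A_k$ with $k\ne0$. The first return map $R$ to $S_0$ sends each of these arcs onto $S_0$, preserving order.

The arrangement of these arcs does not depend on $p$. No interval is mapped injectively by all iterates of $\sigma$, so the $R$-preimages of their endpoints are dense. Hence there is an order-preserving conjugacy $\eta$ between the return maps for $p$ and $p'$ that matches the arcs.

Define $\varphi$ on $S_1$ by $\sigma^{q-1}\circ\varphi=\eta\circ\sigma^{q-1}$. Then $\eta(kt)=k\varphi(t)$ for $t\in S_1$. The map $\varphi$ preserves intermediate addresses, which are the preimages of $\infty$, and it preserves periodicity.

Let $s\in S_1$ be intermediate. Two periodic addresses in $S_1$ have the same $s$-itinerary if and only if, at each return to $S_0$, one of the following holds:

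- they lie in the same gap of some $A_k$;
- they both lie in $\sigma^{-1}(S_1)$ and in a common interval $(js,(j+1)s)$.

Sufficiency follows from the definition of itineraries. Necessity holds because a pair of rays landing together cannot cross the stars with addresses $A_k$.

This condition is preserved by $\eta$. For $\operatorname{Hyp}(s)\neq V$, the wake of $\operatorname{Hyp}(s)$ is bounded by the innermost such pair enclosing $s$ [RS, Theorem 3.4]. So $\varphi$ is an isomorphism. ■

For $p\ne p'$, this isomorphism is not of the form $r\mapsto r+k$. By Theorem 1.3 it does not preserve growth, and by Theorem 1.1 no homeomorphism of closed wakes respecting $\mathcal B$ induces it.

## References

[BF1] B. Branner and N. Fagella, *Homeomorphisms between limbs of the Mandelbrot set*, J. Geom. Anal. 9 (1999).

[BF2] B. Branner and N. Fagella, *Extensions of homeomorphisms between limbs of the Mandelbrot set*, Conform. Geom. Dyn. 5 (2001).

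[DG] A. Douady and L. R. Goldberg, *The nonconjugacy of certain exponential functions*, in: Holomorphic Functions and Moduli I, Springer, 1988.

[DS] D. Dudko and D. Schleicher, *Homeomorphisms between limbs of the Mandelbrot set*, Proc. Amer. Math. Soc. 140 (2012).

[FS] M. Förster and D. Schleicher, *Parameter rays in the space of exponential maps*, Ergodic Theory Dynam. Systems 29 (2009).

[LSV] B. Laubner, D. Schleicher and V. Vicol, *A combinatorial classification of postsingularly finite complex exponential maps*, Discrete Contin. Dyn. Syst. 22 (2008).

[R1] L. Rempe, *A landing theorem for periodic rays of exponential maps*, Proc. Amer. Math. Soc. 134 (2006), 2639–2648; arXiv:math/0307371.

[R2] L. Rempe, *Topological dynamics of exponential maps on their escaping sets*, Ergodic Theory Dynam. Systems 26 (2006).

[RS] L. Rempe and D. Schleicher, *Combinatorics of bifurcations in exponential parameter space*, arXiv:math/0408011.

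[RS2] L. Rempe and D. Schleicher, *Bifurcations in the space of exponential maps*, Invent. Math. 175 (2009); arXiv:math/0311480.

[S] D. Schleicher, *On fibers and local connectivity of Mandelbrot and Multibrot sets*, Proc. Sympos. Pure Math. 72, Part 1, Amer. Math. Soc., 2004.

[SZ] D. Schleicher and J. Zimmer, *Periodic points and dynamic rays of exponential maps*, Ann. Acad. Sci. Fenn. Math. 28 (2003), 327–354.
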